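\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\y}{\bm{y}}
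\newcommand{\Y}{\bm{Y}}
\newcommand{\m}{\bm{m}}
\newcommand{\e}{\bm{e}}
\newcommand{\p}{\bm{p}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bphi}{\bm{\phi}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{The Schanuel property of certain entire functions generated by lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of Schanuel's conjecture for the entire function $\sum_k a^{R_k}x^k$, where $a$ is algebraic with $0<|a|<1$ and $\{R_k\}$ is any sequence with Hadamard gaps, or even with somewhat smaller gaps. Namely, any $N$ values of its derivatives at nonzero complex points generate, together with the points, a field of transcendence degree at least $N$. The same is proved for the infinite products of Tanaka and Ide, and for an explicit entire function of any number of variables at all complex points. In Section~\ref{sec:2} these results are reduced to one theorem on series with transcendental coefficients. In Section~\ref{sec:3} that theorem is proved by counting orders of magnitude in a finitely generated ring. The zero estimate needed there is established in Section~\ref{sec:4}. No functional equation is required, and the Subspace Theorem is not used.
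\end{abstract}

\section{Introduction and the main results}\label{sec:1}

The Lindemann--Weierstrass theorem settles the algebraic independence of the values of the exponential function at algebraic points, and Schanuel's conjecture predicts what happens at arbitrary complex points. For several entire functions arising from Mahler's method, a complete analogue of the Lindemann--Weierstrass theorem is known. In this paper we prove the analogue of Schanuel's conjecture.

Let $F$ be holomorphic on an open set $\cD\subset\C^s$, and write $F^{(\m)}$ for its partial derivative of order $\m\in\N^s$. We say that $F$ has the \emph{Schanuel property} on $\cD$ if
\begin{equation}\label{eq:SP}
\trdeg_\Q\Q\bigl(\bbeta_1,\ldots,\bbeta_N,F^{(\m_1)}(\bbeta_1),\ldots,F^{(\m_N)}(\bbeta_N)\bigr)\geq N
\end{equation}
for every $N$ and all distinct pairs $(\m_\nu,\bbeta_\nu)\in\N^s\times\cD$. For algebraic points, \eqref{eq:SP} says that all the values of all the derivatives are algebraically independent.

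We first recall what is known at algebraic points. Throughout, $a$ is algebraic, $0<|a|<1$, and $\{R_k\}_{k\geq0}$ is a sequence of nonnegative integers tending to infinity. Put
$$
f(x)\coloneqq\sum_{k=0}^\infty a^{R_k}x^k,\qquad
G(y)\coloneqq\prod_{k=0}^\infty(1-a^{R_k}y),\qquad
\Theta(x,y)\coloneqq G(y)\sum_{k=0}^\infty\frac{a^{R_k}x^k}{1-a^{R_k}y},
$$
and $\cU\coloneqq\C^\times\setminus\{a^{-R_k}\mid k\geq0\}$. Nishioka proved \eqref{eq:SP} for $f$ at nonzero algebraic points when $R_k=k!$ \cite{N86} and when $R_k=d^k$ with an integer $d\geq2$ \cite{N96}. Tanaka \cite{Tanaka} proved it for $G$ at the algebraic points of $\cU$, and Ide \cite{Ide} treated $\Theta$ and the zeros of $G$, under the following condition.
\begin{itemize}
\item[(ND)] The sequence $\{R_k\}$ is not a geometric progression, and it is a linear recurrence with characteristic polynomial $\Phi(X)=X^n-c_1X^{n-1}-\cdots-c_n$, where $c_i\in\N$, $c_n\neq0$, $\Phi(\pm1)\neq0$, and no quotient of two distinct roots of $\Phi$ is a root of unity.
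\end{itemize}
Ide and Tanaka \cite{IT} then used such recurrences and $s$ multiplicatively independent bases to construct, for every $s$, an entire function on $\C^s$ satisfying \eqref{eq:SP} at all algebraic points.

Except for the case $R_k=k!$, these results rest on Mahler's method, which needs a functional equation with algebraic coefficients; see Adamczewski and Faverjon \cite{AF} for its present form. Amou \cite{Amou} studied Mahler functions at a transcendental number, but that number plays the role of our base $a$, not of $x$ or $y$. Without a functional equation, Corvaja and Zannier \cite{CZ} deduced from the Subspace Theorem that $\sum a^{R_k}$ is transcendental if $\liminf R_{k+1}/R_k>1$. Slower sequences have been treated when $1/a$ is a Pisot or Salem number; see \cite{KOT} and the references there.

The closest result at arbitrary complex points that we know is due to Wilkie \cite{Wilkie}. He proved \eqref{eq:SP} without derivatives, on $\C^\times$, for the \emph{Liouville functions} $\sum_{k\geq1}x^k/b_k$. Here the $b_k$ are nonzero integers such that, for every $l$, one has $|b_{k+1}|>|b_k|^{k^l}$ for all large $k$. This inequality expresses the universal axioms of Zilber's theory of a generic function \cite{Zilber}, and Koiran \cite{Koiran} verified the remaining axioms for Liouville functions. Wilkie's growth condition excludes even $\sum2^{-k!}x^k$.

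We shall use the following two conditions.
\begin{itemize}
\item[(W)] For every $\varepsilon>0$ we have $R_{k+1}\geq(1+k^{-\varepsilon})R_k$ for all large $k$.
\item[(H)] We have $\liminf R_{k+1}/R_k>1$ and, for any positive integers $h$ and $h'$, $|hR_k-h'R_{k'}|\to\infty$ as $k,k'\to\infty$ with $k\neq k'$.
\end{itemize}
Every sequence with $\liminf R_{k+1}/R_k>1$ satisfies (W). So do some sequences with $R_{k+1}/R_k\to1$, for instance $\lfloor\exp(k/\log(k+2))\rfloor$. Condition (ND) implies (H), by Lemma~\ref{lem:ND}. Some such condition is needed for products, since $G(-1)=1/(1-a)$ if $R_k=2^k$.

To obtain a function of $s$ variables, fix distinct primes $p_1,\ldots,p_s$, let $v_p$ denote the $p$-adic valuation, and define
$$
\Xi(\y)\coloneqq\sum_{k=1}^\infty a^{R_k}\,y_1^{v_{p_1}(k)}\cdots y_s^{v_{p_s}(k)}.
$$
Under (W) the sequence $R_k$ outgrows every power of $k$, so all four functions are entire.

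\begin{mainthm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Under {\rm(W)}, the function $f$ has the Schanuel property on $\C^\times$.
\item Under {\rm(W)}, the function $\Xi$ has the Schanuel property on the whole of $\C^s$.
\item Under {\rm(H)}, and in particular under {\rm(ND)}, the functions $G$ and $\Theta$ have the Schanuel property on $\cU$ and on $\C^\times\times\cU$, respectively.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:field}
Let $F$ and $\cD\subset\C^s$ be one of the functions and domains in Theorem~\ref{thm:main}, and let $K\subset\C$ be a field of finite transcendence degree $t$. Then the family
$$\bigl(F^{(\m)}(\bbeta)\bigm|\m\in\N^s,\ \bbeta\in K^s\cap\cD\bigr)$$
becomes algebraically independent over $K$ after at most $t$ members are removed.
\end{cor}

For $F=\Xi$ and $K=\Qbar$ this is the property sought in \cite{IT}. The next corollary concerns points which are themselves defined by the function. It shows in particular that the number $t$ above cannot be lowered.

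\begin{cor}\label{cor:zeros}
Assume {\rm(W)}.
\begin{enumerate}
\item For every $P\in\Qbar[x]$, the zeros of $f-P$ in $\C^\times$ are simple and form an infinite algebraically independent set.
\item For every $\alpha\in\Qbar^\times$, the iterates $f(\alpha),f(f(\alpha)),\ldots$ are algebraically independent.
\end{enumerate}
\end{cor}

\begin{ex}
The zeros of $\sum_k2^{-2^k}x^k$ are algebraically independent, and so are those of $\sum_k(2/3)^{\lfloor1.01^k\rfloor}x^k$. If $F_k$ denotes the Fibonacci numbers and $G(y)=\prod_{k\geq2}(1-2^{-F_k}y)$, then the numbers $G^{(l)}(\pi^n)$ with $l\geq0$ and $n\geq1$ are algebraically independent over $\Q(\pi)$ after at most one of them is removed.
\end{ex}

Theorem~\ref{thm:main} is deduced from a statement on series whose coefficients lie in a finitely generated ring. Let $\btheta$ be a finite tuple of complex numbers. For $\delta,h\geq1$, let $\cA(\delta,h)$ be the set of the numbers $P(a,\btheta)$, where $P\in\Z[Z,Z^{-1},\bm T]$ has total degree at most $\delta$ in $\bm T$, involves only powers $Z^n$ with $|n|\leq h$, and has length at most $\exp h$. The length is the sum of the absolute values of the coefficients.

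Let $\cB\subset\cU$ be a possibly empty set of components of $\btheta$, let $m\geq1$, and put
\begin{equation}\label{eq:R}
\cR\coloneqq\{x\}\cup\left\{\Bigl(\frac{x}{1-\beta x}\Bigr)^\mu\Bigm|\beta\in\cB,\ 1\leq\mu\leq m\right\}.
\end{equation}
For $1\leq\nu\leq N_0$ take $\rho_\nu\in\cR$ and a sequence $\{c_{\nu,k}\}_{k\geq0}$. We assume that the following hold for some positive integer $A$.
\begin{itemize}
\item[(C1)] $c_{\nu,k}\in\cA((k+2)^A,(k+2)^A)$ for all $\nu$ and $k$.
\item[(C2)] For each $\rho\in\{\rho_1,\ldots,\rho_{N_0}\}$ and all large $k$, consider the matrix $(c_{\nu,i})$ whose rows are indexed by the $\nu$ with $\rho_\nu=\rho$ and whose columns are indexed by $k\leq i<k+A$. It has a minor which involves all the rows and has absolute value at least $\exp(-k^A)$.
\end{itemize}
Put $N\coloneqq N_0+\#\cB$, and let $\xi_1,\ldots,\xi_N$ be the numbers
$$
\sum_{k=0}^\infty c_{\nu,k}\,\rho_\nu(a^{R_k})\quad(1\leq\nu\leq N_0),\qquad G(\beta)\quad(\beta\in\cB).
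$$

\begin{thm}\label{thm:key}
For each $N\geq1$ there is $\eta>0$, depending only on $N$, with the following property. Assume {\rm(C1)}, {\rm(C2)}, and $R_{k+1}\geq(1+k^{-\eta})R_k$ for all large $k$. If $\cB\neq\emptyset$, assume also {\rm(H)}. Then
$$\trdeg_\Q\Q(\btheta,\xi_1,\ldots,\xi_N)\geq N.$$
\end{thm}

For example, $\sum_k a^{\lfloor\exp(k^\tau)\rfloor}$ is transcendental for all $\tau<1$ close enough to $1$, although this series has no Hadamard gaps.

The proof runs as follows. If $\Q(\btheta)$ has transcendence degree $t$, then the elements of $\cA(\delta,h)$ have only $O(\delta^t)$ different orders of magnitude on the scale $\exp h$. As in Mahler's method, we consider polynomials of degree about $D$ in the tails of our series. We show that their values have nearly $D^N$ different orders of magnitude, while $\delta$ is only slightly larger than $D$. To this end the coefficients are taken to be sparse polynomials in $a$, whose set of exponents lies in a short interval and satisfies a condition of F\o lner type. Sparseness makes the first term of each expansion dominant, unless its coefficient, which may be transcendental, is very small. A second use of the same count gives a range of heights in which very small numbers may be treated as zero. Finally we need a zero estimate for arbitrary lacunary series. Its proof reduces algebraic relations to linear ones, in the spirit of the theorems of Ostrowski, Kolchin and Kubota, with sparseness taking the place of a differential or functional equation.

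\begin{rem}
The proof uses a single base $a$. Thus for $s\geq2$ our $\Xi$ differs from the function of \cite{IT}, and we do not prove the Schanuel property of the latter. Nor do we treat Zilber's existential axioms.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:2}

In this section we take Theorem~\ref{thm:key} for granted.

\subsection{Preparation for the proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:ND}
Condition {\rm(ND)} implies {\rm(H)}.
\end{lem}

\begin{proof}
The companion matrix of $\Phi$ is nonnegative and irreducible. By the Perron--Frobenius theorem and the hypothesis on quotients of roots, it is primitive. Hence $R_k\sim b\varrho^k$ with $b>0$, and $\varrho>1$ because $\Phi(1)<0$.

Suppose that $hR_k-h'R_{k'}$ is bounded along a sequence of pairs $k<k'$ with $k\to\infty$. Then $k'-k$ is bounded. So there are $l\geq1$ and $w\in\Z$ such that the linear recurrence $hR_k-h'R_{k+l}-w$ vanishes for infinitely many $k$. Its characteristic roots are among $1$ and the roots of $\Phi$. No root $\zeta$ of $\Phi$ is a root of unity, as one sees from $\Phi(\pm1)\neq0$ and the quotient $\zeta/\bar\zeta$. By the Skolem--Mahler--Lech theorem the recurrence vanishes identically, and then $\Phi(1)\neq0$ gives $w=0$. The minimal polynomial of $\{R_k\}$ therefore divides both $h'X^l-h$ and $\Phi$. It has degree one, which contradicts (ND).
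\end{proof}

\begin{lem}\label{lem:coeff}
Let $\alpha_1,\ldots,\alpha_n$ be distinct nonzero components of $\btheta$ and let $L\geq1$. Then the $nL$ sequences $k(k-1)\cdots(k-l+1)\alpha_j^{k-l}$, where $1\leq j\leq n$ and $0\leq l<L$, attached to one and the same $\rho$, satisfy {\rm(C1)} and {\rm(C2)} for large $A$.
\end{lem}

\begin{proof}
Condition (C1) is clear. The sequences form a basis of the solutions of the recurrence with characteristic polynomial $\prod_j(X-\alpha_j)^L$. So their determinant on the columns $k,\ldots,k+nL-1$ has absolute value $c|\alpha_1\cdots\alpha_n|^{Lk}$ with a constant $c>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Deleting one generator of a field lowers its transcendence degree by at most one. Hence we may enlarge the family of values in \eqref{eq:SP}, provided that the field generated by the points is unchanged. In each case $\btheta$ consists of the coordinates of the points.

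(i) Apply Theorem~\ref{thm:key} with $\cB=\emptyset$ to the sequences of Lemma~\ref{lem:coeff}.

(ii) Take $\cB=\emptyset$ and $c_{\nu,0}=0$. For $k\geq1$ let $c_{\nu,k}$ be the derivative of order $\m_\nu$ of $\prod_iy_i^{v_{p_i}(k)}$ at $\bbeta_\nu$. Then (C1) holds. The $N$ functionals $P\mapsto P^{(\m_\nu)}(\bbeta_\nu)$ are linearly independent on $\C[\y]$, so their determinant on some $N$ monomials is nonzero. Each of these monomials equals $\prod_iy_i^{v_{p_i}(k)}$ for all $k$ in some arithmetic progression. This gives (C2), and Theorem~\ref{thm:key} applies.

(iii) Let $\cB\subset\cU$ and $\cB'\subset\C^\times$ be finite, with $1\in\cB'$, and put $\Psi(x,y)\coloneqq\Theta(x,y)/G(y)$. Then
$$
\Psi^{(l,\mu)}(\alpha,\beta)=\mu!\sum_{k=0}^\infty k(k-1)\cdots(k-l+1)\alpha^{k-l}\Bigl(\frac{a^{R_k}}{1-a^{R_k}\beta}\Bigr)^{\mu+1}.
$$
By Lemma~\ref{lem:coeff} and Theorem~\ref{thm:key}, the required inequality holds for the family
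$$
G(\beta),\quad\Psi^{(l,\mu)}(\alpha,\beta)\qquad(\alpha\in\cB',\ \beta\in\cB,\ 0\leq l,\mu<m).
$$
Consider also the family with $\Theta$ in place of $\Psi$. Since $G'(y)=-G(y)\Psi(1,y)=-\Theta(1,y)$, the fields generated by the two families both contain $G^{(\mu)}(\beta)$ for $\mu\leq m$. By the Leibniz rule and $G(\beta)\neq0$, these fields coincide. So the inequality holds for the second family. Up to sign, this family contains the derivatives of both $G$ and $\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Any $N$ members have transcendence degree at least $N-t$ over $K$. Take a maximal subfamily which is algebraically independent over $K$. If $t+1$ members lay outside it, they would be algebraic over the field generated by $K$ and finitely many members of the subfamily, which contradicts this bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
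(i) The function $f-P$ is transcendental of order zero, so it has infinitely many zeros. Let $x_1,\ldots,x_n$ be distinct nonzero ones, and apply \eqref{eq:SP} to the values $f(x_i)$ and $f'(x_i)$. It follows that the $2n$ numbers $x_i$, $f'(x_i)$ are algebraically independent. In particular $f'(x_i)\neq P'(x_i)$.

(ii) Put $x_0\coloneqq\alpha$ and $x_{i+1}\coloneqq f(x_i)$. If $x_1,\ldots,x_n$ are algebraically independent, then $x_0,\ldots,x_n$ are distinct and nonzero. By \eqref{eq:SP}, $x_1,\ldots,x_{n+1}$ are algebraically independent.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:3}

\subsection{Preparation for the proof of Theorem \ref{thm:key}}\label{sec:3.1}

For $\bm\gamma\in\Z^n$ and $T\in\N$, put
$$\Gamma_{\bm\gamma}(T)\coloneqq\{\bn\cdot\bm\gamma\mid\bn\in\Z^n,\ \|\bn\|_\infty\leq T\}.$$
The first two lemmas are used again in Section~\ref{sec:4}.

\begin{lem}\label{lem:gap}
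Let $T\geq1$, and let $h_0,\ldots,h_{2n+1}$ be positive numbers with $h_{i+1}\geq(n+1)!\,T^nh_i$. Then for some $i$ no element of $\Gamma_{\bm\gamma}(T)$ has its absolute value in $(h_i,h_{i+1}]$.
\end{lem}

\begin{proof}
Otherwise there are $w_i=\bn_i\cdot\bm\gamma\in\Gamma_{\bm\gamma}(T)$ with $h_{2i}<|w_i|\leq h_{2i+1}$ for $0\leq i\leq n$. By Cramer's rule the $n+1$ vectors $\bn_i$ satisfy a nontrivial relation with integer coefficients of absolute value at most $n!\,T^n$. The $w_i$ satisfy the same relation. This is impossible, because $|w_{i+1}|>(n+1)!\,T^n|w_i|>0$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $V\geq\max(3,n)$ be an integer and suppose that $1\leq\psi(T)\leq(2T+1)^n$ for all $T\in\N$. Then $\psi(T+V)<(1+1/V)\psi(T)$ for some $T\in\N$ with $T+V\leq V^5$.
\end{lem}

\begin{proof}
Otherwise $\psi(V^5)\geq(1+1/V)^{V^4}\geq2^{V^3}>(2V^5+1)^V$.
\end{proof}

The height of an integer polynomial will mean the logarithm of the largest absolute value of its coefficients.

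\begin{lem}[Krick, Pardo, and Sombra {\cite[Theorem 1]{KPS}}]\label{lem:KPS}
Suppose that $P_1,\ldots,P_l\in\Z[X_1,\ldots,X_n]$ have degree at most $d$, height at most $h$, and no common zero in $\C^n$. Then $\sum Q_iP_i$ is a nonzero integer for some $Q_i\in\Z[X_1,\ldots,X_n]$ of degree at most $4nd^n$ and height at most
$$4n(n+1)d^n\bigl(h+\log l+(n+7)\log(n+1)d\bigr).$$
\end{lem}

We next state the zero estimate. It is purely algebraic, and in it $\cB$ may be any finite subset of $\C^\times$. Let $\cR$ be given by \eqref{eq:R}, let $\rho_1,\ldots,\rho_{N_0}\in\cR$, and let $N=N_0+\#\cB$. Let $\cI$ be a finite interval of integers. For $i\in\cI$ take positive integers $S_i$ and complex numbers $u_i\neq0$ and $c_{\nu,i}$, and put $x_i\coloneqq u_iz^{S_i}$. Let $\bphi=(\phi_1,\ldots,\phi_N)$ consist of the power series
\begin{equation}\label{eq:phi}
\sum_{i\in\cI}c_{\nu,i}\,\rho_\nu(x_i)\quad(1\leq\nu\leq N_0),\qquad\prod_{i\in\cI}(1-\beta x_i)\quad(\beta\in\cB).
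\end{equation}
We write $\ord$ for the order of vanishing at $z=0$.

\begin{thm}\label{thm:zero}
Let $c_0>1$. There are an integer $\kappa\geq2$, depending only on $N$, and numbers $\lambda_0,Q_0$, depending only on $N,m,A,c_0$, with the following property. Let $\lambda\geq\lambda_0$ be an integer, and assume:
\begin{itemize}
\item[\rm(Z1)] $S_{i+1}\geq(1+1/\lambda)S_i$, and also $S_{i+1}\geq c_0S_i$ if $\cB\neq\emptyset$;
\item[\rm(Z2)] for each $\rho$, the sequences $\{c_{\nu,i}\}_i$ with $\rho_\nu=\rho$ are linearly independent on any $A$ consecutive indices of $\cI$;
\item[\rm(Z3)] $(\beta x_i)^h\neq(\beta'x_{i'})^{h'}$ whenever $\beta,\beta'\in\cB$, $i\neq i'$, and $1\leq h,h'\leq Q_0$.
\end{itemize}
If $j,j+\lambda^\kappa\in\cI$ and $P\in\C[z,\Y]$ is nonzero with $\deg_zP\leq S_j$ and $\deg_{\Y}P\leq2^\lambda$, then
$$\ord P(z,\bphi)<S_{j+\lambda^\kappa}.$$
\end{thm}

Section~\ref{sec:4} contains the proof.

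\subsection{Lemmas on orders of magnitude}\label{sec:3.2}

Put $t\coloneqq\trdeg_\Q\Q(\btheta)$. In this subsection implied constants depend only on $a$ and $\btheta$. Note that $\cA(\delta,h)\cA(\delta',h')\subset\cA(\delta+\delta',h+h')$, and that a sum of $n$ elements of $\cA(\delta,h)$ lies in $\cA(\delta,h+\log n)$.

\begin{lem}\label{lem:count}
If $1\leq\delta\leq h$, then $\log\#\cA(\delta,h)=O(\delta^th)$, and the elements of $\cA(\delta,h)$ have absolute value at most $\exp O(h)$.
\end{lem}

\begin{proof}
The second assertion is clear. Let $\mathcal O$ be the ring of integers of $K\coloneqq\Q(a)$. Let $\bm\zeta=(\zeta_1,\ldots,\zeta_t)$ be a transcendence basis of $K(\btheta)$, and fix a basis of $K(\btheta)$ over $K(\bm\zeta)$ containing $1$. Choose a nonzero $q\in\mathcal O[\bm\zeta]$ such that multiplication by each $q\theta_i$ has a matrix over $\mathcal O[\bm\zeta]$. Choose also a positive integer $b$ with $ba^{\pm1}\in\mathcal O$.

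For $\omega\in\cA(\delta,h)$, the coordinates of $b^{\lceil h\rceil}q^{\lceil\delta\rceil}\omega$ are polynomials in $\mathcal O[\bm\zeta]$ of degree $O(\delta)$. They have $O(\delta^t)$ coefficients in all. All conjugates of each coefficient are bounded by $\exp O(h)$, which leaves $\exp O(h)$ possibilities for it.
\end{proof}

\begin{lem}\label{lem:orders}
Let $1\leq\delta\leq h$. If $\omega_1,\ldots,\omega_n\in\cA(\delta,h)$ are nonzero and the numbers $\log|\omega_i|$ are at mutual distance at least $3h$, then $n=O(\delta^t)$.
\end{lem}

\begin{proof}
The sums $\sum b_i\omega_i$ with integers $0\leq b_i\leq\exp h$ are distinct, since in the difference of two of them the largest $\omega_i$ that occurs dominates. They lie in $\cA(\delta,2h+\log n)$. Lemma~\ref{lem:count} gives $nh=O(\delta^t(h+\log n))$. This implies first $\log n=O(1+\log\delta)=O(h)$, and then the assertion.
\end{proof}

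We have no measure of algebraic independence for $\btheta$. The next lemma replaces one.

\begin{lem}\label{lem:range}
Let $\delta$ be a sufficiently large integer. Let $\Lambda,J_0,k_0$ be positive integers and put $J_1\coloneqq(\Lambda+2)^tJ_0$. Suppose that $\delta\leq R_i\leq R_{i+1}$ and $R_{i+J_0}\geq\delta^{t+2}R_i$ for $k_0-\Lambda J_1\leq i\leq k_0+J_1$. Then there are integers $J\geq J_0$ and $k$ with
$$[k-\Lambda J,k+J]\subset[k_0-\Lambda J_1,k_0+J_1]$$
such that, for every $i\in[k-\Lambda J,k]$, no nonzero $\omega\in\cA(\delta,R_i)$ satisfies
$$R_{i+J}\leq-\log|\omega|\leq R_{k+J}.$$
\end{lem}

\begin{proof}
Assume the contrary. Put $J_n\coloneqq(\Lambda+2)^{t+1-n}J_0$ for $1\leq n\leq t+1$, and $k_1\coloneqq k_0$. Given $k_n$, let $i_n$ and $\omega_n$ violate the assertion for $(k_n,J_n)$, and for $n\leq t$ put $k_{n+1}\coloneqq i_n+\Lambda J_{n+1}$. Then $i_{n+1}\geq i_n$ and $k_{n+1}+2J_{n+1}=i_n+J_n$, so the intervals $[k_n-\Lambda J_n,k_n+J_n]$ are nested. With $h\coloneqq R_{i_{t+1}}$ and $\sigma_n\coloneqq-\log|\omega_n|$ we obtain
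$$\omega_1,\ldots,\omega_{t+1}\in\cA(\delta,h),\qquad\sigma_n\geq\delta^{t+2}\sigma_{n+1}\quad(n\leq t),\qquad\sigma_{t+1}\geq\delta^{t+2}h.$$
Put $L\coloneqq\delta^{t+1}$. The $L^{t+1}$ products $\prod\omega_n^{b_n}$ with $0\leq b_n<L$ lie in $\cA((t+1)L\delta,(t+1)Lh)$. The logarithms of their absolute values are at mutual distance at least $\sigma_{t+1}/2\geq3(t+1)Lh$. Lemma~\ref{lem:orders} gives $L^{t+1}=O(L^t\delta^t)$, which is false for large $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{sec:3.3}

Take $\kappa$ from Theorem~\ref{thm:zero} and put $\eta\coloneqq1/((\kappa+1)(N+7))$. Append $\xi_1,\ldots,\xi_N$ to $\btheta$, and suppose that $t=\trdeg_\Q\Q(\btheta)\leq N-1$. Let $k_0$ be a large integer. Implied constants may depend on the data of the theorem but not on $k_0$, and all inequalities are asserted for large $k_0$. Put
$$
\lambda\coloneqq\lceil6k_0^\eta\rceil,\qquad I\coloneqq\lambda^{\kappa+1},\qquad H\coloneqq2^{I^2},\qquad\delta\coloneqq2^{I^4}.
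$$
Then $I^{N+6}\leq k_0/4$, and every fixed power of $k_0$ is less than $2^\lambda$. For $k_0/4\leq i\leq3k_0$ we have $R_{i+1}\geq(1+2/\lambda)R_i$. Hence
\begin{equation}\label{eq:growthR}
R_i\geq\delta,\qquad R_{i+\lambda}\geq2R_i,\qquad R_{i+I^5}\geq\delta^\lambda R_i\qquad(k_0/2\leq i\leq2k_0).
\end{equation}

\medskip
\noindent\emph{Step 1. Choice of the range.}
Apply Lemma~\ref{lem:range} with $\Lambda=7I$ and $J_0=I^5$. This is possible by \eqref{eq:growthR}, since $\Lambda J_1\leq I^{N+6}$. We obtain $k$ and $J$. Put
$$\cI\coloneqq\{k,\ldots,k+I-1\},\qquad\bm R\coloneqq(R_i)_{i\in\cI},\qquad T_*\coloneqq2^{6\lambda},\qquad K_*\coloneqq(I+1)!\,T_*^I\leq2^{7\lambda I}.$$
Apply Lemma~\ref{lem:gap} to $\Gamma_{\bm R}(T_*)$ with $h_n=R_{k-7IJ+3nJ}$. It gives $i_0\in[k-7IJ,k-3J]$ such that the numbers $g_n\coloneqq R_{i_0+nJ}$ $(0\leq n\leq3)$ have the following property:
\begin{equation}\label{eq:gapR}
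\text{no element of $\Gamma_{\bm R}(T_*)$ has its absolute value in $(g_0,g_3]$.}
\end{equation}
We have $g_0\geq\delta$, $g_{n+1}\geq\delta^\lambda g_n$, and $g_3\leq R_k$. Put $W\coloneqq R_{k+I}$, and call a complex number \emph{negligible} if its absolute value is less than $\exp(-W)$. By the choice of $k$ and $J$,
\begin{equation}\label{eq:dichotomy}
\text{every $\omega\in\cA(\delta,g_1)$ is negligible or satisfies $|\omega|>\exp(-g_2)$.}
\end{equation}

\medskip
\noindent\emph{Step 2. Separating the exponents.}
Among the vectors $\bn\in\Z^I$ with $\|\bn\|_\infty\leq T_*$ and $|\bn\cdot\bm R|\leq g_0$, choose a maximal linearly independent set. Let $\cM_0$ be the matrix with these rows, and let $\Delta$ be a nonzero maximal minor, with $\Delta=1$ if the set is empty. For the columns $i$ outside this minor, let $S_i$ be a multiple of $\Delta$ nearest to $R_i$. Determine the other $S_i$ from $\cM_0\bm S=\bm0$. By Cramer's rule they are integers. Since the entries of $\cM_0(\bm R-\bm S)$ have absolute value at most $g_0$, the same rule gives
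\begin{equation}\label{eq:round}
|R_i-S_i|\leq K_*(g_0+IT_*K_*)\leq H^{1/2}g_0\qquad(i\in\cI).
\end{equation}
In particular $S_i/R_i=1+O(1/\delta)$. So (Z1) holds, where $c_0$ is fixed with $1<c_0<\liminf R_{i+1}/R_i$ if $\cB\neq\emptyset$, and $c_0=2$ otherwise. If $\|\bn\|_\infty\leq T_*$, then by \eqref{eq:gapR} either $\bn\cdot\bm S=0$ or $|\bn\cdot\bm R|>g_3$. Thus
\begin{equation}\label{eq:sep}
\text{the nonzero elements of $\Gamma_{\bm S}(T_*)$ have absolute value at least $g_3/2$.}
\end{equation}
Put $u_i\coloneqq a^{R_i-S_i}$ and define $x_i$ and $\bphi$ as in \eqref{eq:phi}. At $z=a$ we have $x_i=a^{R_i}$.

Let $X\coloneqq2^\lambda R_k$, and let $\psi(T)$ be the largest number of points of $\Gamma_{\bm S}(T)$ in a half-open interval of length $X$. By Lemma~\ref{lem:growth} there is $T$ with $T+2^\lambda\leq2^{5\lambda}$ and $\psi(T+2^\lambda)\leq2\psi(T)$. Choose $y\in\Z$ such that the first of the sets
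$$\cE\coloneqq(y+\Gamma_{\bm S}(T))\cap[0,X),\qquad\Sigma\coloneqq(y+\Gamma_{\bm S}(T+2^\lambda))\cap[0,\infty)$$
has $\psi(T)$ elements. Then $\#\Sigma\leq H^{1/2}$ and
\begin{equation}\label{eq:block}
\#\bigl(\Sigma\cap[\ell X,(\ell+1)X)\bigr)\leq2\,\#\cE\qquad(\ell\in\N).
\end{equation}
By \eqref{eq:sep}, distinct points of $\Sigma$ are at distance at least $g_3/2$.

\medskip
\noindent\emph{Step 3. The auxiliary matrix.}
Put
$$D\coloneqq k^{2N(A+1)},\qquad\delta_0\coloneqq Dk^{A+1}\leq D^2,\qquad h_0\coloneqq Hg_0.$$
Let $q(z)\coloneqq\prod_{i\in\cI}\prod_{\beta\in\cB}(1-\beta x_i)^m$. For $\e\in\{0,\ldots,D-1\}^N$ define
$$F_{\e}(z)\coloneqq q(z)^{ND}\phi_1(z)^{e_1}\cdots\phi_N(z)^{e_N}.$$
This is a product of $ND$ factors of the form $q$ or $q\phi_\nu$. So it is an integer polynomial in the $x_i$, $c_{\nu,i}$, and $\beta$, whose total degree and logarithmic length are $O(DI)$, hence at most $2^\lambda$. Consequently, for $b\in\cE$, all the exponents of $z^bF_{\e}(z)$ lie in $\Sigma$. By (C1) each factor has degree $O(k^A)$ in $\btheta$. Together with \eqref{eq:round}, this shows that all the coefficients of $z^bF_{\e}(z)$ lie in $\cA(\delta_0,h_0)$.

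Put $U\coloneqq S_{k+2\lambda^2+\lambda^\kappa}$, and note that $g_3\leq U=o(W)$. Let $\cM$ be the matrix whose entry in row $v$ and column $(b,\e)$ is the coefficient of $z^v$ in $z^bF_{\e}$, where $v\in\Sigma\cap[0,U)$. It has $n\coloneqq D^N\#\cE\leq H$ columns. We claim that, for $\p\in\cA(\delta,g_1)^n$,
\begin{equation}\label{eq:inj}
\text{if all entries of $\cM\p$ are negligible, then so are all entries of $\p$.}
\end{equation}

To prove this, keep the $S_i$ fixed and regard the $O(I)$ quantities $u_i$, $c_{\nu,i}$, $\beta$ as variables. Let $\Omega$ be the product of the following polynomials in them:
\begin{itemize}
\item all $u_i$, all $\beta$, and all differences of two distinct $\beta$;
\item the minors given by (C2), for each $\rho$ and each $A$ consecutive indices of $\cI$;
\item all $(\beta u_i)^h-(\beta'u_{i'})^{h'}$ with $i\neq i'$, $1\leq h,h'\leq Q_0$, and $hS_i=h'S_{i'}$.
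\end{itemize}
Theorem~\ref{thm:zero} applies at every complex point with $\Omega\neq0$. Since $X\leq S_{k+2\lambda^2}$, $ND\leq2^\lambda$, and $q(0)=1$, it shows that $\cM$ has rank $n$ there. So, with a new variable $w$, the polynomial $1-w\Omega$ and the $n\times n$ minors of $\cM$ have no common zero. There are at most $2^H$ of these polynomials, and their degrees and heights are at most $H^2$. Lemma~\ref{lem:KPS} expresses a nonzero integer as a combination of them, with multipliers of degree and height at most $H^{O(I)}\leq\delta^{1/2}$.

Now return to the actual values. In a factor of the third kind, the quotient of the two terms is $\beta^h\beta'^{-h'}a^{hR_i-h'R_{i'}}$. By (H) its absolute value lies outside $[1/2,2]$. Using (C2) and \eqref{eq:round} as well, we see that each of the $O(I^2)$ factors of $\Omega$ has absolute value at least $\exp(-O(H^{1/2}g_0))$. Hence all the variables, including $w=1/\Omega$, have absolute value at most $\exp h_0$. Substituting them, we find that some $n\times n$ minor of $\cM$ has absolute value at least $\exp(-\delta h_0)\geq\exp(-g_1)$.

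If the entries of $\cM\p$ are negligible, Cramer's rule now bounds those of $\p$ by
$$\exp(g_1+O(Hh_0)-W)<\exp(-g_2).$$
Then \eqref{eq:dichotomy} gives \eqref{eq:inj}.

\medskip
\noindent\emph{Step 4. Many leading exponents.}
Put $\cA_j\coloneqq\cA(3^j\delta_0,3^jh_0)$. For $j\leq4N+1$ this set is contained in $\cA(\delta,g_1)$. For $j\leq4N$, call two elements of $\cA_j$ equivalent if their difference is negligible. The differences lie in $\cA_{j+1}$, so this is an equivalence relation by \eqref{eq:dichotomy}. Let $L_j$ be the logarithm of the number of classes.

The rational integers in $\cA_0$ show that $L_0\geq h_0$, and Lemma~\ref{lem:count} gives $L_{4N}=O(D^{2N-2}h_0)$. So we can fix $j<4N$ with
$$L_{j+1}\leq D^{1/2}L_j.$$
The matrix $\cM$ maps $\cA_j^n$ to vectors with entries in $\cA_{j+1}$. Call $\ell\in\N$ \emph{active} if there are $\p',\p''\in\cA_j^n$ such that the first non-negligible entry of $\cM(\p'-\p'')$ exists and has its index $v$ in $[\ell X,(\ell+1)X)$. Let $n_*$ be the number of active $\ell$.

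Suppose that the entries of $\cM\p'$ and $\cM\p''$ are equivalent in all the active intervals. By definition they are then equivalent everywhere, and by \eqref{eq:inj} the entries of $\p'$ and $\p''$ are equivalent. Counting classes with \eqref{eq:block}, we get $nL_j\leq2\,\#\cE\,n_*L_{j+1}$. Therefore
\begin{equation}\label{eq:active}
n_*\geq\tfrac12D^{N-1/2}.
\end{equation}

\medskip
\noindent\emph{Step 5. Many orders of magnitude.}
Let $\ell$ be active, and let $\p=\p'-\p''\in\cA_{j+1}^n$ and $v$ be as in the definition. Consider
$$E(z)\coloneqq\sum_{b,\e}p_{b,\e}\,z^bF_{\e}(z).$$
It has at most $H$ terms, and its coefficients are bounded by $\exp g_1$. By \eqref{eq:dichotomy} the coefficient of $z^v$ exceeds $\exp(-g_2)$ in absolute value. At $z=a$ the earlier terms contribute at most $H\exp(-W)$, and the later ones at most $H\exp(g_1)|a|^{v+g_3/2}$. Since $v<U=o(W)$ and $g_2=o(g_3)$, we obtain
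\begin{equation}\label{eq:size}
\log|E(a)|=v\log|a|+O(g_2).
\end{equation}

Let $\bm\tau=(\tau_1,\ldots,\tau_N)$ be the tails of $\xi_1,\ldots,\xi_N$, that is, the same sums and products taken over all indices $i\geq k$. We have $|c_{\nu,i}|\leq\exp O(i^A)$, and $R_i$ outgrows every power of $i$. Hence
$$|\tau_\nu|\leq2,\qquad|\tau_\nu-\phi_\nu(a)|\leq|a|^{W/2},\qquad q(a)^{ND}=1+o(1).$$
Thus $\sum p_{b,\e}a^b\bm\tau^{\e}$ differs from $E(a)/q(a)^{ND}$ by at most $\exp(g_1)|a|^{W/2}$.

Put $q_0\coloneqq\prod_{i<k}\prod_{\beta\in\cB}(1-\beta a^{R_i})^m$. Then $\log|q_0|=O(1)$, because $\cB\subset\cU$. By \eqref{eq:size}, the number
$$\omega_\ell\coloneqq q_0^{ND}\sum_{b,\e}p_{b,\e}\,a^b\bm\tau^{\e}$$
is nonzero and satisfies
\begin{equation}\label{eq:omega}
\log|\omega_\ell|=\ell X\log|a|+O(X).
\end{equation}

On the other hand, $\tau_\nu$ is obtained from $\xi_\nu$ by subtracting the first $k$ terms or by dividing by the first $k$ factors, and $\xi_\nu$ is a component of $\btheta$. So $q_0$ and $q_0\tau_\nu$ lie in $\cA(O(k^A),O(kR_k))$. It follows that $q_0^{ND}\bm\tau^{\e}\in\cA(\delta_0,X)$, and hence
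$$\omega_\ell\in\cA(3^{4N+1}\delta_0,3X).$$
By \eqref{eq:omega} we can select a fixed positive proportion of the active $\ell$ so that the numbers $\log|\omega_\ell|$ are at mutual distance at least $9X$. Lemma~\ref{lem:orders} and \eqref{eq:active} then give
$$D^{N-1/2}=O(\delta_0^t)=O\bigl(D^{N-1}k^{(N-1)(A+1)}\bigr).$$
This is impossible for large $k_0$, since $D^{1/2}=k^{N(A+1)}$. \qed

\section{Proof of Theorem \ref{thm:zero}}\label{sec:4}

We use the notation of Theorem~\ref{thm:zero}. All indices belong to $\cI$, and $\lambda$ is large in terms of $N,m,A,c_0$. From (Z1) we have
\begin{equation}\label{eq:growthS}
S_{i+\lambda}\geq2S_i,\qquad\sum_{i<l}S_i\leq\lambda S_l.
\end{equation}
Put $q_i\coloneqq\prod_{\beta\in\cB}(1-\beta x_i)^m$. We first treat linear relations. The number $Q_0$ is chosen in the proof of the following lemma.

\begin{lem}\label{lem:linear}
Assume {\rm(Z1)} and {\rm(Z3)}. Let $b_0$ and $b_{\rho,i}$ $(\rho\in\cR,\ i\in\cI)$ be polynomials in $z$ of degree at most $S_j$, and put $r_i\coloneqq\sum_\rho b_{\rho,i}\,\rho(x_i)$. If
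\begin{equation}\label{eq:lin}
\ord\Bigl(b_0+\sum_{i\in\cI}r_i\Bigr)\geq S_{j'},
\end{equation}
then $b_{\rho,i}=0$ for all $\rho\in\cR$ and all $i$ with $j+\lambda^2\leq i\leq j'-\lambda^2$.
\end{lem}

\begin{proof}
First we show that $b_{\rho,i}=0$ if $\rho\neq x$ and $j+\lambda\leq i\leq j'-\lambda$. Suppose that this fails for some $i$, so that $\cB\neq\emptyset$. Put $S\coloneqq S_i$ and $d\coloneqq m\,\#\cB$, and write
$$r_i=\sum_{n\geq1}w_n(z)x_i^n,\qquad\deg w_n\leq S_j\leq S/20.$$
The coefficient of $x^n$ in $(x/(1-\beta x))^\mu$ is $\binom{n-1}{\mu-1}\beta^{n-\mu}$. So for $n\geq2$ we have $w_n=\sum_\beta P_\beta(n)\beta^n$, where the $P_\beta$ are polynomials over $\C(z)$ of degree less than $m$, not all zero. In particular no $d$ consecutive terms $w_n$ with $n\geq2$ vanish.

We choose a large constant $C$, and afterwards a large integer $n_1\geq C+2$, both depending only on $c_0$ and $d$. Call an index $i'\neq i$ \emph{low} if $S_{i'}<S/C$, \emph{high} if $S_{i'}>CS$, and \emph{medium} otherwise. The product $q$ of the $q_{i'}$ over the low indices has degree at most $S/20$. Let $L$ be $d$ times the number of medium indices. It is bounded in terms of $C,c_0,d$.

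Let $\cN$ be the set of integers $n\in[n_1,2n_1]$ such that $w_n\neq0$ and no positive multiple of a high $S_{i'}$ is at distance less than $S$ from $nS$. There are at most $3n_1/(C(1-1/c_0))$ such multiples up to $3n_1S$, and each excludes at most two values of $n$. Hence $\#\cN\geq n_1/(2d)$ for large $C$ and $n_1$.

Divide $[0,1)$ into intervals of length at most $1/(20(L+1)C)$. Classify the $n\in\cN$ according to the intervals containing the fractional parts of $nS/S_{i'}$, for all medium $i'$. The largest class has density bounded below independently of $n_1$. By Szemer\'edi's theorem \cite{Sz}, a subset of given positive density in a long enough interval contains an arithmetic progression of any prescribed length. So for large $n_1$ this class contains a progression $n_0+lh$ $(0\leq l\leq L+d)$ with $h\geq1$. For each medium $i'$ there is then an integer $h_{i'}$ with
$$|h_{i'}S_{i'}-hS|\leq\frac{S}{20(L+1)}.$$
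We have $1\leq h,h_{i'}\leq2n_1C$, and we take $Q_0$ to be at least $2n_1C$ for every $d\leq mN$. Define
$$\Delta(T)\coloneqq\prod_{i'\ \mathrm{medium}}\ \prod_{\beta'\in\cB}\Bigl(1-\frac{(\beta'x_{i'})^{h_{i'}}}{x_i^h}\,T\Bigr)^m=\sum_{l=0}^L\Delta_l(z)T^l.$$
The $\Delta_l$ are Laurent polynomials with exponents in $[-S/20,S/20]$. Moreover $\Delta(x_i^h)$ is a polynomial in $z$ divisible by every medium $q_{i'}$.

Multiply the series in \eqref{eq:lin} by $q\,\Delta(x_i^h)$. Let $n=n_0+l'h$ with $L\leq l'\leq L+d$, and consider the exponents within $S/2$ of $nS$. They are less than $S_{j'}$, as $\lambda$ is large. The term $b_0$ and the low and medium terms become polynomials of degree at most $(Lh+C+1)S<nS-S/2$, so they do not contribute. The high terms do not contribute either, since $n-lh\in\cN$ for $0\leq l\leq L$. The contribution of $r_i$ is exactly $q\,x_i^n\sum_l\Delta_lw_{n-lh}$. Therefore
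\begin{equation}\label{eq:rec}
\sum_{l=0}^L\Delta_l\,w_{n_0+(l'-l)h}=0\qquad(L\leq l'\leq L+d).
\end{equation}
Extend the sequence $\bm w\coloneqq\{w_{n_0+lh}\}_l$ to all $l\in\Z$ by its exponential formula, and let $T$ act as the backward shift. Both $\bm w$ and $\Delta(T)\bm w$ are annihilated by $\prod_\beta(1-\beta^hT)^m$, which has degree $d$. So \eqref{eq:rec} gives $\Delta(T)\bm w=0$. By (Z3) these two polynomials are coprime in $\C(z)[T]$. Hence $\bm w=0$, which contradicts $w_{n_0}\neq0$.

Thus $r_i=b_{x,i}x_i$ for $j+\lambda\leq i\leq j'-\lambda$; this is trivial if $\cB=\emptyset$. Now multiply the series in \eqref{eq:lin} by $q'\coloneqq\prod_{i<j+\lambda}q_i$. Both $q'(b_0+\sum_{i<j+\lambda}r_i)$ and the $q'b_{x,i}$ are polynomials of degree at most $d'\coloneqq(mN+2)\lambda S_{j+\lambda}$. If $j+\lambda^2\leq i\leq j'-\lambda^2$, then $S_i-S_{i-1}$ and $S_{i+1}-S_i$ exceed $d'$, by (Z1) and \eqref{eq:growthS}. So the exponents in $[S_i,S_i+d']$ come only from $q'b_{x,i}x_i$, and $b_{x,i}=0$.
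\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Put $\kappa_0\coloneqq2$ and $\kappa_n\coloneqq2\kappa_{n-1}+6$. We show by induction on $n$ that the assertion holds with $\kappa_n$ for polynomials involving at most $n$ of the variables $Y_\nu$. Then $\kappa=\kappa_N$ will do. The case $n=0$ is trivial. Let $n\geq1$, suppose that $\ord P(z,\bphi)\geq S_{j+\lambda^{\kappa_n}}$, and put
$$I\coloneqq\lambda^{\kappa_{n-1}+1},\qquad J\coloneqq\lambda^3I,\qquad l\coloneqq j+(2I+2)J,\qquad U\coloneqq S_{l+I}.$$
Then $l+I+2\lambda^2\leq j+\lambda^{\kappa_n}$. Counted with multiplicity, $P$ has at most $2^\lambda$ irreducible factors involving $\Y$, and the product of the others has order at most $S_j$. So we may replace $P$ by a factor and assume that $P$ is irreducible, that $1\leq d\coloneqq\deg_{\Y}P\leq2^\lambda$, and that $\ord P(z,\bphi)\geq U$.

Let $\oplus$ denote addition in the first $N_0$ coordinates and multiplication in the others, and let $\ominus$ be the inverse operation. Let $\bm\sigma$ and $\bm\tau$ be given by \eqref{eq:phi} with the indices restricted to $i<l$ and to $l\leq i<l+I$, respectively. Then $\bphi\equiv\bm\sigma\oplus\bm\tau\pmod{z^U}$. Put $q\coloneqq\prod_{i<l}q_i$. The functions $q$, $q\sigma_\nu$, and, for $\nu>N_0$, $q/\sigma_\nu$ are polynomials of degree at most $(mN+1)\lambda S_l$. Hence
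$$P^*(z,\Y)\coloneqq q^dP(z,\bm\sigma\oplus\Y)$$
is a polynomial of degree $d$ in $\Y$ and of degree at most $X\coloneqq2^{2\lambda}S_l$ in $z$. It satisfies $\ord P^*(z,\bm\tau)\geq U$.

\medskip
\noindent\emph{Step 1. A sparse relation for $\bm\tau$.}
Write $\Gamma$ for $\Gamma_{(S_l,\ldots,S_{l+I-1})}$, and put $V\coloneqq2^{(N+1)\lambda}$. There are at most $V/2$ monomials $\Y^{\e}$ of degree at most $d$. For each of them, $(q_l\cdots q_{l+I-1})^d\bm\tau^{\e}$ is a polynomial in $z$ with exponents in $\Gamma(V/2)$. By Lemma~\ref{lem:growth} there is $T\leq V^5$ such that $\partial\coloneqq\Gamma(T+V)\setminus\Gamma(T)$ satisfies $V\#\partial<\#\Gamma(T)$.

Choose a nonzero coefficient $p(z)$ of $P^*$, and let $\Pi$ be the set of the $X$ consecutive integers beginning with $\ord p$. Summation over $y\in\Z$ shows that, for some $y$,
\begin{equation}\label{eq:avg}
\#\bigl(\Pi\cap(y+\Gamma(T))\bigr)>\frac V2\,\#\bigl([0,2X)\cap(y+\partial)\bigr).
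\end{equation}
Indeed, the two sides have sums $X\#\Gamma(T)$ and $VX\#\partial$.

For $B\in\C[z]$ of degree less than $X$, write $BP^*=P_1+P_2+P_3$, where the three parts collect the terms whose exponents of $z$ lie in $y+\Gamma(T)$, in $y+\partial$, and elsewhere. The coefficients of $Bp$ at the exponents in $\Pi$ can be prescribed arbitrarily. So by \eqref{eq:avg} the linear map $B\mapsto P_1$ has larger rank than $B\mapsto P_2$. Fix $B$ with $P_2=0$ and $P_1\neq0$.

After multiplication by $(q_l\cdots q_{l+I-1})^d$, the exponents of $P_1(z,\bm\tau)$ lie inside $y+\Gamma(T+V/2)$, and those of $P_3(z,\bm\tau)$ lie outside it. No cancellation between them is possible, and therefore
$$\ord P_1(z,\bm\tau)\geq U.$$

\medskip
\noindent\emph{Step 2. The sparse relation is proportional to $P^*$.}
The polynomial $\widetilde P\coloneqq q^dP_1(z,\Y\ominus\bm\sigma)$ is nonzero and involves only variables $Y_\nu$ occurring in $P$. It satisfies
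$$\deg_{\Y}\widetilde P\leq d,\qquad\deg_z\widetilde P\leq3X,\qquad\ord\widetilde P(z,\bphi)\geq U.$$
Form the resultant of $P$ and $\widetilde P$ with respect to some $Y_\nu$ occurring in $P$. It involves at most $n-1$ of the variables $Y_\nu$. Its degree is at most $2^{3\lambda}$ in $\Y$ and at most $2^{4\lambda}S_l\leq S_{l+4\lambda^2}$ in $z$. It lies in the ideal $(P,\widetilde P)$, so its order at $\bphi$ is at least $U$. Since $4\lambda^2+(3\lambda)^{\kappa_{n-1}}\leq I$, the induction hypothesis with $3\lambda$ in place of $\lambda$ shows that the resultant is zero.

Thus $P$ divides $\widetilde P$, and the quotient lies in $\C[z]$ by degrees. Consequently
\begin{equation}\label{eq:prop}
P_1\in\C(z)^\times P^*.
\end{equation}

\medskip
\noindent\emph{Step 3. Comparison of two coefficients.}
Write $\Y=(\Y_+,\Y_\times)$ and $\bm\sigma=(\bm\sigma_+,\bm\sigma_\times)$ according to the additive and multiplicative coordinates, and let $P=\sum_{\bn}P_{\bn}(z,\Y_+)\Y_\times^{\bn}$. Translation of $\Y_+$ does not change the homogeneous part of highest degree of $P_{\bn}$. There are two cases.

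(a) At least two of the $P_{\bn}$ are nonzero. Then the quotient of two coefficients of $P^*$ has the form $\chi/b$, where
$$\chi=b'\bm\sigma_\times^{\bn},\qquad\bn\in\Z^{\cB}\setminus\{\bm0\},$$
and $b,b'\in\C[z]$ are nonzero coefficients of $P$.

(b) Only one $P_{\bn}$ is nonzero. Since $P$ is irreducible and the multiplicative coordinates of $\bphi$ are units, $P$ depends only on $z$ and $\Y_+$. Take a monomial of degree $d$ with coefficient $b\neq0$, and a monomial of degree $d-1$ dividing it. The quotient of the corresponding coefficients of $P^*$ is $\chi/b$, where
$$\chi=b_0+\sum_{\nu\leq N_0}b_\nu\sigma_\nu.$$
Here the $b_\nu$ are integer multiples of coefficients of $P$, and $b_\nu\neq0$ for some $\nu\geq1$.

In either case \eqref{eq:prop} gives coefficients $p_1\neq0$ and $p_2$ of $P_1$ with $p_1\chi=bp_2$. The differences of the exponents occurring in $p_1$ and $p_2$ lie in $\Gamma(2V^5)$. We have
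$$(I+1)!\,(2V^5)^I\leq2^{\lambda^2I}\leq S_{i+J}/S_i.$$
So Lemma~\ref{lem:gap} gives $i_0$ with $j\leq i_0\leq l-J$ such that no such difference lies in $(g,g']$, where $g\coloneqq S_{i_0}$ and $g'\coloneqq S_{i_0+J}$. Divide $p_1$ and $p_2$ by the largest power of $z$ dividing both, and discard the terms of degree greater than $g'$. We obtain polynomials $B_1,B_2$ of degree at most $g$, not both zero, with
\begin{equation}\label{eq:near}
\ord(B_1\chi-bB_2)\geq g'.
\end{equation}
Here $B_1\neq0$, since $\deg bB_2\leq2g<g'$.

In case (b), apply Lemma~\ref{lem:linear} to \eqref{eq:near}, with $i_0+2\lambda$ and $i_0+J$ in place of $j$ and $j'$. It shows that $\sum_{\rho_\nu=\rho}b_\nu c_{\nu,i}=0$ for every $\rho$ and for at least $A$ consecutive indices $i<l$. By (Z2) all the $b_\nu$ with $\nu\geq1$ vanish, a contradiction.

In case (a), put $\sigma\coloneqq\bm\sigma_\times^{\bn}$, $C_1\coloneqq B_1b'$, $C_2\coloneqq bB_2$, and $E\coloneqq C_1\sigma-C_2$. Then $C_1\neq0$, and $C_2\neq0$ by \eqref{eq:near} because $\sigma$ is a unit. The operator $\vartheta\coloneqq z\,d/dz$ does not lower orders, so
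$$
C_1\vartheta E-\Bigl(\vartheta C_1+C_1\frac{\vartheta\sigma}{\sigma}\Bigr)E
=C_2\vartheta C_1-C_1\vartheta C_2-C_1C_2\sum_{i<l}\sum_{\beta\in\cB}n_\beta\beta S_i\frac{x_i}{1-\beta x_i}
$$
has order at least $g'$. The polynomial coefficients on the right have degree at most $4g\leq S_{i_0+2\lambda}$. Lemma~\ref{lem:linear} gives $n_\beta=0$ for every $\beta\in\cB$. This contradiction completes the induction.
\end{proof}

\end{document}
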